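\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\tr}{tr}
\def\e{\epsilon}
\def\E{\mathbb{E}}

\title{The Brown--Erd\H os--S\'os conjecture in quasigroups\\ with small multiplication group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a quasigroup of order $n$, and let $G$ be the permutation group generated by the rows of its multiplication table. We prove that any $(1+\gamma)n\log_n|G|+n^{2-c}$ triples of the table contain, for every large $t$, a set of $t$ triples on at most $(1-c)t$ vertices, where $c=c(\gamma)>0$. The leading term is best possible. Hence the Brown--Erd\H os--S\'os conjecture holds for all large $t$ whenever $|G|=(n!)^{o(1)}$; the known case of groups has $|G|=n$. If $G$ has no very large alternating composition factor, for instance if it is solvable, then $n^{2-c}$ triples suffice. This gives a sharp answer to a question of Long. The proof combines the theory of primitive permutation groups with a count of rainbow walks.
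\end{abstract}

\section{Introduction}

An $(r,t)$-configuration in a 3-uniform hypergraph is a set of $t$ edges that together cover at most $r$ vertices. Brown, Erd\H os and S\'os~\cite{BES} conjectured that, for each fixed $t\ge3$, quadratically many edges force a $(t+3,t)$-configuration. The only case known to hold is $t=3$, which is the theorem of Ruzsa and Szemer\'edi~\cite{RS}. For large $t$, Conlon, Gishboliner, Levanzov and Shapira~\cite{CGLS} obtain $t+O(\log t/\log\log t)$ vertices, improving on S\'ark\"ozy and Selkow~\cite{SS}. Janzer, Methuku, Milojevi\'c and Sudakov~\cite{JMMS} obtain $t+\lfloor\log_2t\rfloor+38$ vertices from only $n^{2-c(t)}$ edges.

Solymosi~\cite{S} observed that the conjecture is equivalent to the following statement.

\begin{conjecture}[Brown--Erd\H os--S\'os]\label{conj}
Let $t\ge 3$ and $\e>0$. If $Q$ is a quasigroup of sufficiently large order $n$, then any $\e n^2$ triples of its multiplication table contain a $(t+3,t)$-configuration.
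\end{conjecture}

When $Q$ is a group this is a theorem. After work of Solymosi~\cite{S} and of Solymosi and Wong~\cite{SW}, it was proved by Long~\cite{L} and independently by Nenadov, Sudakov and Tyomkyn~\cite{NST}; see also Wong~\cite{W}. In a group one even finds $t$ triples on $O(\sqrt t)$ vertices. Nothing like this is true of all quasigroups: Kwan, Sah, Sawhney and Simkin~\cite{KSSS} constructed Latin squares in which every bounded set of triples has more vertices than triples. Long ended his paper by asking what lies between these extremes. We paraphrase his question.

\begin{question}[Long~\cite{L}]\label{q}
Which conditions on a quasigroup, weaker than being a group, force its dense subsets to beat the Brown--Erd\H os--S\'os threshold?
\end{question}

The proofs in~\cite{L,NST} pass to an abelian subgroup and apply the multidimensional Szemer\'edi and density Hales--Jewett theorems. A quasigroup may have no proper subquasigroup at all, so that route is closed. We use instead the \emph{left multiplication group} $G$ of $Q$, generated by the permutations $b\mapsto a\circ b$. Its order lies between $n$ and $n!$, and equals $n$ when $Q$ is a group. We show that the threshold is beaten throughout almost the whole of this range.

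\begin{theorem}\label{main}
For every $\gamma>0$ there are $c>0$, $t_0$ and $n_0$ with the following property. Let $Q$ be a quasigroup of order $n\ge n_0$ with left multiplication group $G$, and let $A$ be a subset of its multiplication table with
\[
|A|\ \ge\ (1+\gamma)\,n\log_n|G|+n^{2-c}.
\]
Then $A$ contains a $((1-c)t,t)$-configuration for every $t$ with $t_0\le t\le n^{2-c}/2$.
\end{theorem}

So density slightly above $\log|G|/\log n!$ is enough. Proposition~\ref{sharp} shows that the factor $1+\gamma$ cannot be replaced by anything less than $1$, and that $(1-c)t$ cannot be replaced by $o(t)$. We single out two consequences.

\begin{corollary}\label{cor}
There are absolute constants $c>0$ and $t_0$ such that the following hold for all $t\ge t_0$ and $\e>0$, and all sufficiently large quasigroups $Q$.
\begin{enumerate}
\item[(a)] If $|G|\le (n!)^{\e/2}$, then any $\e n^2$ triples contain a $((1-c)t,t)$-configuration. In particular, Conjecture~\ref{conj} holds for $Q$.
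\item[(b)] If $G$ has no composition factor $A_m$ with $m\ge n^{19/20}$, then $n^{2-c}$ triples suffice. This applies whenever $G$ is solvable or $|G|\le\exp(n^{19/20})$.
\end{enumerate}
\end{corollary}

Part (b) also bears on the question of Erd\H os, Frankl and R\"odl~\cite{EFR}, whether $n^{2-o(1)}$ triples can avoid all $(t+3,t)$-configurations. Kong, Shangguan and Wang~\cite{KSW} recently showed that they can for all $3\le t\le11$. Their example lies in a quasigroup on $\mathbb F_p^d$ whose rows are unitriangular polynomial maps, so that $G$ is a $p$-group. By (b), no quasigroup of this kind can give such an example for large $t$. Their result also shows that a lower bound on $t$ is needed in (b).

We do not settle Conjecture~\ref{conj} in general. Our results concern large $t$ only, and they say nothing when $G$ is the full symmetric group, which is the typical case~\cite{HJ}.

\section{Notation and Statements}

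The \emph{multiplication table} of $(Q,\circ)$ is the set of triples $(a,b,a\circ b)$. Its vertices are three disjoint copies of $Q$, called rows, columns and labels. Any two entries of a triple determine the third. We write $L_a$ for the permutation $b\mapsto a\circ b$, so that $G=\langle L_a:a\in Q\rangle$. This group is transitive on $Q$. A \emph{block} is a part of a $G$-invariant partition of $Q$. Throughout, $n$ is sufficiently large in terms of $\gamma$.

\begin{definition}
For a permutation group $G$ of degree $n$, let $\alt_\gamma(G)$ be the sum of $m$ over all composition factors $A_m$ of $G$ with $m\ge n^{1-\gamma}$, counted with multiplicity.
\end{definition}

We prove the following more precise form of Theorem~\ref{main}.

\begin{theorem}\label{precise}
For $0<\gamma\le1/20$, Theorem~\ref{main} holds under the hypothesis
\[
|A|\ge n\alt_\gamma(G)+n^{2-c}.
\]
\end{theorem}

Since $m!/2\ge(m/e^2)^m$, we have
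\[
\log|G|\ge\alt_\gamma(G)\big((1-\gamma)\log n-2\big).
\]
Thus $\alt_\gamma(G)\le(1+3\gamma)\log_n|G|$, and Theorem~\ref{main} follows on rescaling $\gamma$. Corollary~\ref{cor}(a) follows from Theorem~\ref{main} with $\gamma=1/2$, and (b) from Theorem~\ref{precise} with $\gamma=1/20$.

The idea of the proof is to let each row act on $k$ columns at once. If these $k$-tuples lie in an unusually small orbit of $G$, then walks in that orbit close up unusually quickly, and each time they close up we save vertices. The orbit must also meet $A$ well, which motivates the next definition.

\begin{definition}
Let $k\ge3$ and $0<\eta\le 1/(2k)$. A \emph{$(k,\eta)$-sampler} for a group $G$ acting on an $n$-set $Q$ is a $G$-invariant probability measure $\nu$ on $k$-tuples of distinct points such that
\begin{enumerate}
\item[(S1)] every orbit in the support of $\nu$ has size at most $n^{k-2}$;
\item[(S2)] $\nu(S^k)\ge n^{-1/(2k)}$ for every $S\subset Q$ with $|S|\ge n^{1-\eta}$.
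\end{enumerate}
\end{definition}

Our structural result says that large alternating groups are the only obstruction to having a sampler.

\begin{theorem}\label{structure}
For $0<\gamma\le1/20$ there are $k_0$ and $\eta>0$ such that every transitive permutation group $G$ of sufficiently large degree $n$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $G$ has a $(k,\eta)$-sampler for some $k\le k_0$.
\item[(ii)] $G$ preserves a partition into at most $\alt_\gamma(G)$ blocks, each of size at most $n^\gamma$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:structure}. In Section~\ref{sec:dense} we find dense configurations in each of the two cases.

\section{Proof of Theorem~\ref{structure}}\label{sec:structure}

We first collect the group theory that we need. Several of these facts rest on the classification of finite simple groups.

\begin{theorem}[O'Nan--Scott; see {\cite[Chapter 4]{Cam}}]\label{ONS}
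A finite primitive group $K$ on a set $\Delta$ is of one of the following types.
\begin{itemize}
\item Affine: $\Delta$ is a vector space and $K$ acts by affine maps.
\item Product: $\Delta=\Lambda^h$ with $h\ge2$, and $K\le \mathrm{Sym}(\Lambda)\wr S_h$.
\item Diagonal: the socle is $T^h$, with $T$ non-abelian simple and $h\ge2$, acting on the cosets of the diagonal, and $K\le T^h.(\mathrm{Out}(T)\times S_h)$.
\item Almost simple.
\end{itemize}
\end{theorem}

\begin{theorem}[Liebeck--Shalev~\cite{LS}]\label{LS}
Let $K$ be an almost simple primitive group of degree $m$. Then one of the following holds.
\begin{itemize}
\item $K$ has a base of bounded size, and hence $|K|\le m^{O(1)}$.
\item $K$ is $A_d$ or $S_d$, acting on the subsets of a given size or on the partitions into a given number of equal parts.
\item $K$ is a classical group in a subspace action.
\end{itemize}
\end{theorem}

If the natural module has dimension greater than $8$, a subspace action is one on an orbit of subspaces, on pairs of subspaces of complementary dimensions (for linear groups), or on quadratic forms (for symplectic groups in characteristic $2$).

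\begin{lemma}[Scott~\cite{Sc}]\label{scott}
Let $M$ be a subgroup of a direct product of non-abelian simple groups that projects onto each factor. Then the factors can be partitioned into classes so that $M$ is a direct product of full diagonal subgroups, one for each class.
\end{lemma}

We also use the fact that finite simple groups are $2$-generated, and standard facts about classical groups from~\cite{KL}. We begin with the primitive case.

\begin{proposition}\label{primitive}
There is an absolute constant $C$ such that every primitive group $K$ on a set $\Delta$ of sufficiently large size $m$ satisfies one of the following.
\begin{enumerate}
\item[(1)] $K$ contains $A_m$.
\item[(2)] Some $B\subset\Delta$ with $m^{1/5}\le|B|\le m^{4/5}$ has at most $m^C$ images under $K$.
\item[(3)] There is a transitive subgroup $K_0\le K$ of index at most $m$, and a group $\Gamma$ mapping onto $K_0$, with the following property. The group $\Gamma$ acts by affine maps on a vector space $U$ with $|U|\le m^2$, and there are a $\Gamma$-invariant set $W\subset U$ with $|W|\ge m^{-1/1000}|U|$ and a $\Gamma$-equivariant map $\pi:W\to\Delta$.
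\end{enumerate}
\end{proposition}

\begin{proof}
If $|K|\le m^{O(1)}$, then any set of size $\lfloor\sqrt m\rfloor$ gives (2). If $K$ is affine, then (3) holds with $U=W=\Delta$.

\emph{Product type.} Let $B$ be obtained by fixing $\lfloor h/2\rfloor$ coordinates. Then $m^{1/2}\le|B|\le m^{2/3}$, and $B$ has at most $2^hm\le m^2$ images.

\emph{Diagonal type.} Here $m=|T|^{h-1}$. If $h=2$, then $|K|\le2|T||\mathrm{Aut}(T)|\le2m^3$. If $h\ge3$, let $B$ be an orbit of the product of $\lfloor h/2\rfloor$ of the simple factors. This product acts semiregularly, so $m^{1/2}\le|B|\le m^{2/3}$. Every image of $B$ is an orbit of another such product, so there are at most $2^hm\le m^2$ images.

\emph{Subsets and partitions.} The action of $A_d$ or $S_d$ on points gives (1). For the action on $j$-sets with $2\le j\le d/2$, let $B_i$ consist of the $j$-sets containing $\{1,\dots,i\}$. It has $\binom di\le m$ images, and $m\ge\binom d2$.

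For partitions into $b\ge2$ parts of size $a\ge2$ we have
\[
m=\prod_{i=1}^b\binom{ia-1}{a-1}\ge(b!)^{a-1}\ge2^{d/4}.
\]
Put $B_0=\Delta$, and let $B_{i}$ be a largest subset of $B_{i-1}$ whose members all induce the same partition of $\{1,\dots,i\}$. An image of $B_i$ is determined by an $i$-set and one of its own members, so there are at most $2^dm\le m^5$ images.

In both cases $d\le2\sqrt m$, and the sizes $|B_i|$ fall from $m$ to $1$ by a factor of at most $d$ at each step. The first $B_i$ of size at most $m^{4/5}$ therefore gives (2).

\emph{Classical groups.} Let $T$ be the socle, $V=\mathbb F_q^d$ the natural module and $\Gamma$ the quasisimple matrix group covering $T$. The group $T$ is transitive on $\Delta$. By~\cite[Chapters 2 and 5]{KL},
\[
|K|\le q^{O(d^2)},\qquad m\ge q^{\Omega(d)},\qquad |K:T|=O(d\log q).
\]
In particular $|K:T|\le m$, and we shall take $K_0=T$. Fix a small absolute constant $\beta>0$. If $d\le1/\beta$ then $|K|\le m^{O(1)}$, so assume that $d>1/\beta$.

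For the action on quadratic forms, let $U$ be the affine space of the $q^d$ forms with the given polarisation, and let $W=\Delta$. Then $m=q^{d/2}(q^{d/2}\pm1)/2\ge|U|/4$, so (3) holds.

In the remaining cases we may pass to an orthogonal complement or an annihilator. A point of $\Delta$ is then a subspace of $V$ or of $V^*$ of dimension $j\le d/2$, or a pair of $j$-dimensional subspaces, one in each. We need the following estimate.
\begin{quote}
$(*)$\quad If $i\le\beta d$, then the $\Gamma$-orbit of a linearly independent $i$-tuple has density at least $q^{-O(i^2)}$ in $V^i$. The same holds for $(V^*)^i$ and, in the linear case, for a pair of independent $i$-tuples in $V^i\oplus(V^*)^i$.
\end{quote}
By Witt's lemma, the orbit under the full isometry group (or $\mathrm{GL}(V)$) consists of all independent tuples on which the forms (or the pairing) take the same values. Choose the vectors one at a time. Each must satisfy at most $i$ linear conditions, and at most one quadratic or Hermitian condition. When the latter is present, the affine subspace cut out by the linear conditions has a hyperbolic plane among its directions, so at least a $1/(2q)$ proportion of its points satisfy it. The at most $q^i$ dependent choices are negligible. Since $\Gamma$ has index $O(q)$ in the full group, $(*)$ follows.

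Suppose that $j\le\beta d$. Let $U$ be $V^j$, $(V^*)^j$ or $V^j\oplus(V^*)^j$ as appropriate. Let $W$ be the $\Gamma$-orbit of a basis, or a pair of bases, for a point of $\Delta$, and let $\pi$ take spans. The fibres of $\pi$ have size at most $q^{2j^2}$, and $|U|\ge q^{jd}$. For small $\beta$, $(*)$ gives $|W|\ge|U|^{1-1/2000}$ and $m\ge|U|^{1/2}$. So (3) holds.

Suppose finally that $j>\beta d$. Take an independent $i$-tuple inside one of the subspaces, where $i=\lfloor\beta d\rfloor$. By $(*)$ it has at least $q^{id-O(i^2)}$ images under $\Gamma$, and each $j$-dimensional subspace contains at most $q^{id/2}$ of them. Hence $m\ge q^{id/4}$ for small $\beta$, and so $|K|\le m^{O(1)}$.
\end{proof}

The simplest samplers come from sets with few images.

\begin{lemma}\label{set}
Let $G$ be transitive on an $n$-set $Q$. Suppose that $B\subset Q$ satisfies $n^\theta\le|B|\le n^{1-\theta}$ and has at most $n^{C'}$ images. If $n$ is large in terms of $\theta$ and $C'$, then $G$ has a $(k,\theta/(4k^2))$-sampler, where $k=\lceil(C'+2)/\theta\rceil$.
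\end{lemma}

\begin{proof}
Choose $g\in G$ uniformly, and then choose $k$ independent uniform points of $gB$. There are at most $n^{C'+(1-\theta)k}\le n^{k-2}$ possible outcomes. By convexity and transitivity, all $k$ points lie in $S$ with probability
\[
\E_g\big(|S\cap gB|/|B|\big)^k\ge(|S|/n)^k,
\]
which is at least $n^{-\theta/(4k)}$ for the sets in (S2). Two of the points coincide with probability at most $k^2n^{-\theta}$. Conditioning on the points being distinct gives the sampler.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Put $\theta=\gamma/2$, and take a maximal chain of blocks from a single point up to $Q$. A block has at most $n$ images, so we are done by Lemma~\ref{set} if some block has size between $n^\theta$ and $n^{1-\theta}$. Otherwise the chain has consecutive members $B_0\subset B_1$ with $|B_0|<n^\theta$ and $|B_1|>n^{1-\theta}$. Call their images \emph{small} and \emph{big} blocks. Let $\Delta$ be the set of small blocks inside $B_1$, and let $K$ be the group induced on $\Delta$ by the stabiliser of $B_1$. Then $K$ is primitive of degree $m>n^{1-\gamma}$. We take the three cases of Proposition~\ref{primitive} in turn.

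\emph{Case (1).} Let $\bar G$ be the group induced by $G$ on the set of all small blocks, and let $N$ be the kernel of its action on the $h<n^\theta$ big blocks. On $\Delta$, the group $N$ induces a normal subgroup of $K$ of index at most $h!<m!/2$, which must contain $A_m$. So $M=[N,N]$ induces exactly $A_m$ inside each big block.

By Lemma~\ref{scott}, $M=M_1\times\dots\times M_u$, where each $M_i\cong A_m$ acts faithfully inside each big block of one class and trivially elsewhere. Every automorphism of $A_m$ is induced by $S_m$, so these actions of $M_i$ all have the same $m$ point stabilisers. The small blocks therefore have exactly $um$ different stabilisers in $M$.

Since $M$ is normal in $\bar G$, merging small blocks with the same stabiliser gives a $G$-invariant partition of $Q$ into $um$ blocks. Each has size $n/(um)<n^\gamma$. Moreover $G$ has at least $u$ composition factors $A_m$, so $um\le\alt_\gamma(G)$. Thus (ii) holds.

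\emph{Case (2).} The union of the small blocks in $B$ has size at least $m^{1/5}\ge n^\theta$ and at most $nm^{-1/5}\le n^{1-\theta}$. It has at most $n^{C+1}$ images under $G$. Lemma~\ref{set} gives (i).

\emph{Case (3).} We construct a $(16,1/2000)$-sampler. Choose $u_0,\dots,u_4\in U$ and $g\in G$ uniformly and independently. For $I\subset\{1,2,3,4\}$ put $w_I=u_0+\sum_{i\in I}u_i$. If all sixteen points $w_I$ lie in $W$, choose independently a uniform point $b_I$ of each small block $g\pi(w_I)$. Let $\nu$ be the distribution of $(b_I)$, conditioned on the $w_I$ lying in $W$ and the $\pi(w_I)$ being distinct. It is $G$-invariant.

Affine maps send cubes $(w_I)$ to cubes. So the possible tuples $(\pi(w_I))$ form a $K_0$-invariant set of size at most $|U|^5\le m^{10}$, and they have at most $m^{11}$ images under $K$. Choosing a big block, then a tuple of small blocks, and then the points, we see that the support of $\nu$ has size at most
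\[
n^\theta m^{11}|B_0|^{16}\le n^{11+6\theta}\le n^{14}.
\]
This is (S1).

For (S2), let $F_g(w)$ be the density of $S$ in the block $g\pi(w)$ when $w\in W$, and let $F_g(w)=0$ otherwise. The fibres of $\pi$ have equal size because $K_0$ is transitive. Hence $\E_g\E_wF_g(w)\ge m^{-1/1000}|S|/n$. Four applications of the Cauchy--Schwarz inequality, followed by convexity, give
\[
\E_g\,\E_{u_0,\dots,u_4}\prod_IF_g(w_I)\ \ge\ \E_g\big(\E_wF_g(w)\big)^{16}\ \ge\ \big(m^{-1/1000}|S|/n\big)^{16}.
\]
This is at least $n^{-0.024}$ when $|S|\ge n^{1-1/2000}$. The $w_I$ are pairwise independent and uniform, so the probability that two of them lie in the same fibre of $\pi$ is at most $120/m$. Therefore $\nu(S^{16})\ge n^{-0.024}-120/m\ge n^{-1/32}$, and (i) holds.
\end{proof}

\section{Finding locally dense configurations}\label{sec:dense}

Call a set of triples \emph{overfull} if it has more triples than vertices. We shall find an overfull set of bounded size in each case of Theorem~\ref{structure}. Both arguments use an auxiliary graph on tuples of vertices. Graphs of this kind, on pairs, were used for the Brown--Erd\H os--S\'os problem by Shapira and Tyomkyn~\cite{ST}.

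To keep our triples distinct we need the following lemma. It is a form of Janzer's bound for rainbow cycles and theta graphs~\cite{J}. We include a short proof, which uses the degree weighting of~\cite{JS,KLLT}.

\begin{lemma}\label{theta}
Let $s,\ell\ge2$. Every properly edge-coloured graph with $N$ vertices and at least $2s^2\ell^2N^{1+1/\ell}$ edges contains $s$ walks of length $\ell$ with the same two ends, whose $s\ell$ edges all have different colours.
\end{lemma}

\begin{proof}
Pass to a subgraph of minimum degree $\delta\ge2s^2\ell^2N^{1/\ell}$. Let $P$ be the matrix with entry $(d(x)d(y))^{-1/2}$ at each edge $xy$, and write $P=\sum_\kappa P_\kappa$ according to colour. Weight each walk by the product of its entries. The closed walks of length $2j$ have total weight $h_j=\tr P^{2j}$. Since $1$ is an eigenvalue of $P$, we have $h_\ell\ge1$, and H\"older's inequality gives
\[
h_{\ell-1}\le N^{1/\ell}h_\ell^{1-1/\ell}\le N^{1/\ell}h_\ell.
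\]

Fix two positions in a closed walk of length $2\ell$. The walks with the same colour in these positions have weight $\sum_\kappa\tr(P_\kappa P^iP_\kappa P^j)$, for some $i,j\ge0$ with $i+j=2\ell-2$. Work in an orthonormal eigenbasis of $P$, with eigenvalues $\lambda_a$. By the weighted AM--GM inequality and the symmetry of $P_\kappa$, this weight is
\[
\sum_\kappa\sum_{a,b}(P_\kappa)_{ab}^2\lambda_a^i\lambda_b^j
\ \le\ \sum_\kappa\sum_{a,b}(P_\kappa)_{ab}^2\lambda_a^{2\ell-2}
\ =\ \tr\Big(\sum_\kappa P_\kappa^2\,P^{2\ell-2}\Big).
\]
The colouring is proper, so in the vertex basis $\sum_\kappa P_\kappa^2$ is diagonal, with entries $\sum_{y\sim x}(d(x)d(y))^{-1}\le1/\delta$. The last trace is therefore at most $h_{\ell-1}/\delta$. Hence a closed walk of length $2\ell$, chosen according to weight, repeats a colour with probability at most $\binom{2\ell}2N^{1/\ell}/\delta\le s^{-2}$.

Now choose $(x,y)$ with probability proportional to $(P^\ell)_{xy}^2$. Then choose $s$ walks of length $\ell$ from $x$ to $y$, independently and according to weight. Any two of them form a random closed walk as above. The probability that some colour is repeated is at most $\binom s2s^{-2}<1$.
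\end{proof}

\begin{proposition}\label{case1}
Suppose that the left multiplication group of $Q$ has a $(k,\eta)$-sampler, and that $n$ is large in terms of $k$. Then every set $A$ of at least $2n^{2-\eta}$ triples contains an overfull set of size at most $2k^3$.
\end{proposition}

\begin{proof}
Let $S_a=\{b:(a,b,a\circ b)\in A\}$. At least $n^{1-\eta}$ rows have $|S_a|\ge n^{1-\eta}$, so (S2) gives $\sum_a\nu(S_a^k)\ge n^{1-1/k}$. The measure $\nu$ is an average of uniform measures on orbits. Hence some orbit $O$ in its support satisfies
\[
\sum_a|O\cap S_a^k|\ge n^{1-1/k}|O|.
\]

Take two copies of $O$, one regarded as tuples of columns and the other as tuples of labels. For each row $a$ and each $\mathbf b\in O\cap S_a^k$, join $\mathbf b$ to $L_a\mathbf b\in O$ by an edge of colour $a$. The quasigroup property makes this a simple, properly coloured graph. It has $N=2|O|\le2n^{k-2}$ vertices and at least $\frac12n^{1-1/k}N$ edges. Put $\ell=k-1$ and $s=2k+1$. Since $N^{1/\ell}\le2n^{1-1/(k-1)}$, Lemma~\ref{theta} applies.

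Each edge of the resulting walks gives $k$ distinct triples of $A$, and different edges use different rows. We therefore obtain exactly $sk(k-1)\le2k^3$ triples. They use $s(k-1)$ rows and at most $2+s(k-2)$ tuples. So the number of vertices is at most
\[
s(k-1)+k\big(2+s(k-2)\big)=sk(k-1)-s+2k=sk(k-1)-1.\qedhere
\]
\end{proof}

\begin{proposition}\label{case2}
Suppose that the left multiplication group of $Q$ preserves a partition into $D$ blocks of size at most $n^{1/20}$, and that $n$ is large. Then every set $A$ of at least $nD+n^{1.9}$ triples contains an overfull set of size $50$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of ordered pairs of distinct points in a common block. It is $G$-invariant, and $|\Omega|\le n^{1.05}$. Define a properly coloured graph on two copies of $\Omega$ as in the previous proof. If $|S_a\cap B|=x$ for a block $B$, then the row $a$ and the block $B$ contribute $x(x-1)\ge x-1$ edges. So the graph has at least $|A|-nD\ge n^{1.9}$ edges.

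By the K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST}, a $K_{5,105}$-free graph on these vertices has $O(|\Omega|^{9/5})=O(n^{1.89})$ edges. So our graph contains $K_{5,105}$. Choose five vertices from the larger side one at a time, avoiding all colours already used. At each step at most $20$ colours have been used, and each excludes at most five vertices, so this is possible. We obtain a $K_{5,5}$ with $25$ different colours. It gives $50$ triples on at most $25+20$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
Take $k_0$ and $\eta$ from Theorem~\ref{structure}, and put $E=\max(2k_0^3,50)$. Choose a positive $c<\min(\eta,1/10,1/(2E))$, and let $t_0=6E^2$. By Theorem~\ref{structure} and Propositions~\ref{case1} and~\ref{case2}, any $n\alt_\gamma(G)+n^{2-c}/2$ triples contain an overfull set of size at most $E$.

Remove such sets from $A$ one after another, stopping as soon as more than $t-E$ triples have been removed. This is possible because $t\le n^{2-c}/2$. The removed triples number at most $t$, and they cover at most $(1-1/E)t$ vertices. Adding fewer than $E$ further triples of $A$, we reach exactly $t$ triples on at most $(1-1/E)t+3E\le(1-c)t$ vertices.
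\end{proof}

It remains to show that Theorem~\ref{main} is sharp.

\begin{proposition}\label{sharp}
For every $t$, every odd $r$ and all $m\ge m_0(t)$, there is a quasigroup of order $n=rm$ with the following properties.
\begin{enumerate}
\item[(a)] Its table has a subset of size $n^2/r\ge n\log_n|G|$ in which any $t$ triples cover more than $t$ vertices.
\item[(b)] Any $t$ triples of the whole table cover more than $t/r^2$ vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
By the theorem of Kwan, Sah, Sawhney and Simkin~\cite{KSSS} on Latin squares of large girth, there is a quasigroup $R$ of order $m$ in which any $j$ triples, for $1\le j\le t$, cover more than $j$ vertices. Let $Q=R\times\mathbb Z_r$. Then $G\le S_m\times\mathbb Z_r$, so $|G|\le r\,m!\le n^m$ and $n\log_n|G|\le nm=n^2/r$.

The triples $\big((a,i),(b,i),(a\circ b,2i)\big)$ form $r$ vertex-disjoint copies of the table of $R$, which proves (a). For (b), note that $t$ triples of $Q$ project onto between $t/r^2$ and $t$ triples of $R$.
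\end{proof}

For fixed $r$, part (a) shows that the leading term in Theorem~\ref{main} cannot be reduced. With $r=3$, the whole table satisfies the hypothesis of that theorem when $\gamma\le1$, so by (b) the number of vertices must be linear in $t$.

\section{Concluding remarks}

Associativity is far more than is needed to beat the Brown--Erd\H os--S\'os threshold. It is enough that $|G|=(n!)^{o(1)}$, and by Proposition~\ref{sharp} no weaker bound on $|G|$ will do at all positive densities. The proof never uses the triples outside $A$. It applies unchanged to any partial Latin square whose rows extend to elements of a transitive group $G$. In particular, for $t\ge t_0$, a dense counterexample to Conjecture~\ref{conj} would force every such $G$ to have order $(n!)^{\Omega(1)}$.

We have not tried to compute $t_0$, and two questions seem more interesting than its value. Does Conjecture~\ref{conj} hold for small $t$, and in particular for $t=4$, when $G$ is solvable? And for which multiplication groups can $(1-c)t$ be improved to $o(t)$, or to the $O(\sqrt t)$ that holds in groups?

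\end{document}
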